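\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\RR{\mathbb R}
\newcommand\NN{\mathbb N}
\newcommand\Sph{\mathbb S}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cN{\mathcal N}
\newcommand\cS{\mathcal S}
\newcommand\cU{\mathcal U}
\newcommand\pP{\mathbf P}
\newcommand\p{\partial}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\tn[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of global existence for hard potential]
{The Boltzmann equation without angular cutoff in the whole space: a short proof of global existence for hard potential}
\author{Claude}
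\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Alexandre, Morimoto, Ukai, Xu and Yang on global solutions near equilibrium of the non-cutoff Boltzmann equation with $\gamma+2s>0$. The proof works in $H^k_\ell(\RR^6)$ for all real $k\ge2$ and $\ell\ge0$. All the required estimates on the collision operator are proved, without dyadic decompositions or pseudo-differential calculus. Velocity weights and derivatives are both handled by an exact Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the global existence theorem of Alexandre, Morimoto, Ukai, Xu and Yang \cite{II} for the problem
\begin{equation}\label{boltz}
f_t+v\cdot\nabla_xf=Q(f,f),\qquad f|_{t=0}=f_0,\qquad (x,v)\in\RR^3\times\RR^3 .
\end{equation}
With the usual abbreviations $f'=f(v')$, $g_*=g(v_*)$, $g'_*=g(v'_*)$,
\[
Q(g,f)=\int_{\RR^3}\int_{\Sph^2}B\,(g'_*f'-g_*f)\,d\sigma dv_*,
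\]
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v'_*=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
Let $\theta$ be the angle between $v-v_*$ and $\sigma$. The cross-section is supported in $\theta\le\pi/2$ and satisfies, for some $\theta_0>0$,
\begin{equation}\label{kernel}
B=|v-v_*|^\gamma b(\cos\theta),\qquad b(\cos\theta)\approx\theta^{-2-2s}\quad\text{for }0<\theta\le\theta_0 .
\end{equation}
As usual, $b$ is non-negative and integrable away from $\theta=0$.

Write $f=\mu+Mg$, where $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $M=\sqrt\mu$. Then \eqref{boltz} becomes
\begin{equation}\label{cauchy}
g_t+v\cdot\nabla_xg+\cL g=\Gamma(g,g),\qquad g|_{t=0}=g_0,
\end{equation}
with $\Gamma(f,g)=M^{-1}Q(Mf,Mg)$ and $\cL g=-\Gamma(M,g)-\Gamma(g,M)$. Put $W_\ell=\jp v^\ell=(1+|v|^2)^{\ell/2}$, and let $H^k_\ell(\RR^6)$ be the space with norm $\|W_\ell g\|_{H^k(\RR^6_{x,v})}$.

\begin{theo}\label{main}
Suppose that \eqref{kernel} holds with $0<s<1$ and $\gamma+2s>0$, and let $k\ge2$ and $\ell\ge0$ be real numbers. There are $\varepsilon_0,C>0$ such that, whenever $\|g_0\|_{H^k_\ell}\le\varepsilon_0$, problem \eqref{cauchy} has a solution
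\[
g\in C([0,\infty);H^k_\ell(\RR^6)),\qquad \sup_{t\ge0}\|g(t)\|_{H^k_\ell}\le C\|g_0\|_{H^k_\ell}.
\]
\end{theo}

Theorem 1.1 of \cite{II} is the case $k\ge6$, $\ell>3/2+2s+\gamma$.

\begin{rema}
The proof in \cite{II} takes its coercivity, trilinear and commutator estimates from \cite{I}. It then adds a second upper bound, a local existence theorem and the macroscopic equations of Guo \cite{Guo}. Gressman and Strain \cite{GS} independently treated the torus, already with two derivatives and $\ell\ge0$, by a Littlewood--Paley theory on a paraboloid; see \cite{Strain} for the whole space. Sharp bounds on the collision operator were later derived by symbolic calculus \cite{AHL} and by dyadic decompositions in velocity and frequency \cite{He}. The low regularity theories \cite{MS,Deng,DSU} start from such bounds. Propositions \ref{tri} and \ref{coer} below are therefore known, see \cite{I,GS}. Our contribution is the proof, which rests on three observations.
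\begin{enumerate}
\item For fixed $v_*$ the collision operator is a convolution on $\RR_+\times\Sph^2$ whose symbol lies in a sector. So it is bounded by its own Dirichlet form (Lemma \ref{sector}).
\item One averaging step compares these Dirichlet forms for different $v_*$ (Lemma \ref{compare}). No equivalent description of the non-isotropic norm is needed.
\item By conservation of momentum, multiplication by $v_j$ obeys the same Leibniz rule as $\p_{v_j}$, up to a sign (Lemma \ref{leib}). No weighted collision estimate is needed.
\end{enumerate}
One linear estimate and one contraction on $[0,\infty)$ then give the theorem. Unlike the constants of \cite{GS}, ours are not explicit, because the spectral gap is obtained by compactness.
\end{rema}

\begin{rema}
Several ideas are borrowed. The norm \eqref{norm} is that of \cite{I}, in the form recalled in \cite{He}, and \eqref{change} is the regular change of variables of \cite{ADVW}. The splitting of a collision into a radial and a spherical motion appears in \cite{He}. The multiplier in Lemma \ref{sector} is modelled on the classical eigenvalues for Maxwellian molecules, see \cite{LMPX}. Lemma \ref{compare} combines the geometry of \cite{GS} with the passage through an intermediate point used in \cite{IS,CS}. Section \ref{macro} uses a compensating function in the sense of Kawashima \cite{Ka}, which we take to be a finite rank truncation of the mixed term of \cite{MN,Vi}.
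\end{rema}

Section 2 contains the estimates on the collision operator. Section 3 solves the linear equation at a fixed spatial frequency, and Section 4 proves the energy estimate and the theorem. The classical results that we quote are stated where they are used.

\section{Functional estimates for the collision operator}

Put $\kappa=\gamma+2s>0$, and note that $\gamma>-2$. Functions are complex valued. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2=L^2(\RR^3_v)$, and $\|g\|_{\kappa/2}=\|\jp v^{\kappa/2}g\|$. The measure $B\,d\sigma dvdv_*$ is invariant under the exchange of the two particles and under the pre-post exchange $(v,v_*)\leftrightarrow(v',v'_*)$.

Let $u=v-v_*$, $z=v'-v=v_*-v'_*$ and $\lambda=\cos(\theta/2)\ge2^{-1/2}$. Let $[\Psi]$ be the mean of $\Psi$ over the circle of all $\sigma$ with a given $\theta$. Angular integrals are understood as
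\[
\int b\,\Psi\,d\sigma=\int[\Psi]\,d\nu,\qquad d\nu=2\pi b(\cos\theta)\sin\theta\,d\theta .
\]
We have
\begin{equation}\label{geom}
|z|=|u|\sin\tfrac\theta2,\qquad |v'-v_*|=|v'_*-v|=\lambda|u|,\qquad [z]=-u\sin^2\tfrac\theta2 ,
\end{equation}
and \eqref{kernel} gives, for all $t>0$,
\begin{equation}\label{ang}
\nu\{t\theta\ge1\}\le\int\min(1,t\theta)^2d\nu\lesssim t^{2s},\qquad
\int B\min(1,t|z|)^2d\sigma\lesssim t^{2s}|u|^\kappa .
\end{equation}
If $v=v_*+r\omega$ with $\omega\in\Sph^2$, then $v'=v_*+\lambda r\omega'$, where $\omega'$ runs uniformly over the circle at angular distance $\theta/2$ from $\omega$. So, for fixed $v_*$ and $\theta$, polar coordinates give
\begin{equation}\label{change}
\int[\Psi(|u|,v')]\,dv=\lambda^{-3}\int\Psi(|u|/\lambda,v)\,dv\qquad(\Psi\ge0).
\end{equation}
The same holds with the two particles exchanged.

For $m$ in the Schwartz class $\cS$ and $f,g\in L^2$, define $\Gamma_m(f,g)\in\cS'$ by
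\begin{equation}\label{weak}
\int\Gamma_m(f,g)\,h\,dv=\iint f_*\,g\Big(\int B\,(m'_*h'-m_*h)\,d\sigma\Big)dvdv_*,\qquad h\in\cS .
\end{equation}
Since $|v'|^2+|v'_*|^2=|v|^2+|v_*|^2$, Taylor's formula on $\Sph^2$ bounds the inner integral by $C_p|u|^{\gamma+1}(1+|v|+|v_*|)^{-p}$ for every $p$. This is square integrable for large $p$. Hence $(m,f,g)\mapsto\Gamma_m(f,g)$ is continuous from $\cS\times L^2\times L^2$ to $\cS'$. The operator $\Gamma_M$ is the usual weak form of $\Gamma$, and \eqref{cauchy} is understood in the sense of distributions.

Freezing $v_*=w$, we set
\[
I_w(g,h)=\iint B\,g\,(h'-h)\,d\sigma dv,\qquad J_w(g)=\iint B\,|g'-g|^2d\sigma dv ,
\]
\begin{equation}\label{norm}
\tn g^2=\|g\|_{\kappa/2}^2+\int\mu(w)J_w(g)\,dw .
\end{equation}
If $g\in\cS$, then $|g'-g|\lesssim\min(1,|z|)(\jp v^{-p}+\jp{v'}^{-p})$ for every $p$. So \eqref{ang} and \eqref{change} give
\begin{equation}\label{smooth}
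J_w(g)\le C_g\jp w^\kappa ,
\end{equation}
with $C_g$ controlled by a Schwartz seminorm. Let $V$ be the closure of $\cS$ in the Hilbert space $\{g:\tn g<\infty\}$. Then $V\subset L^2\subset V^*\subset\cS'$. The norm of $V^*$ is written $\|\cdot\|_*$.

\begin{lemm}\label{sector}
For $g,h\in\cS$ and $w\in\RR^3$, we have $|I_w(g,h)|\lesssim J_w(g)^{1/2}J_w(h)^{1/2}$.
\end{lemm}

\begin{proof}
By translation we may take $w=0$. Let $a=(3+\gamma)/2>0$. The map $g\mapsto e^{at}g(e^t\omega)$ is unitary from $L^2(|v|^\gamma dv)$ onto $L^2(\RR_t\times\Sph^2_\omega)$. Take the Fourier transform in $t$, with dual variable $\tau$, and expand in spherical harmonics of degree $n$. By the Funk--Hecke formula, the mean over circles of angular radius $\theta/2$ acts on degree $n$ as multiplication by $P_n(\lambda)\in[-1,1]$, where $P_n$ is the Legendre polynomial. Thus $h\mapsto[h']$ becomes multiplication by $\lambda^{-a+i\tau}P_n(\lambda)$.

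By Taylor's formula, $[h']-h=O(\theta^2)$ in $L^2(|v|^\gamma dv)$, so we may integrate against $\nu$. The form $I_0$ therefore has the multiplier
\[
p(\tau,n)=\int\big(\lambda^{-a+i\tau}P_n(\lambda)-1\big)d\nu .
\]
Expanding $|g'-g|^2$ and using \eqref{change}, we see that $J_0$ has the multiplier
\[
q(\tau,n)=\int\big(1+\lambda^{-2a}-2\lambda^{-a}\cos(\tau\log\lambda)P_n(\lambda)\big)d\nu=c_0-2\re p ,
\]
where $c_0=\int(\lambda^{-2a}-1)\,d\nu<\infty$.

The integrand of $q$ is at least $(\lambda^{-a}-1)^2+\sin^2(\tau\log\lambda)$, and $|\log\lambda|\approx\theta^2$. The first term gives $q\gtrsim1$. For large $|\tau|$, the second gives
\[
q\gtrsim\int_0^{|\tau|^{-1/2}}\tau^2\theta^4\,\theta^{-1-2s}d\theta\approx|\tau|^s .
\]
On the other hand, $|\im p|\lesssim\int\min(1,|\tau|\theta^2)\,d\nu\lesssim|\tau|^s$ by \eqref{ang}, and $2|\re p|\le c_0+q$. Hence $|p|\lesssim q$, and the Cauchy--Schwarz inequality completes the proof.
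\end{proof}

\begin{lemm}\label{compare}
For $g\in V$ and $w\in\RR^3$, we have $J_w(g)\lesssim\jp w^{\kappa+2s}\tn g^2$. Moreover, the embedding $V\subset L^2$ is compact.
\end{lemm}

\begin{proof}
For $A\ge1$, let $\cG_A$ be the set of pairs $(v,y)$ such that $|y-v|\le A$ and $\big||y|^2-|v|^2\big|\le A|y-v|$. We first show that
\begin{equation}\label{good}
\iint_{\cG_A}\jp v^{\kappa+1}\frac{|g(y)-g(v)|^2}{|y-v|^{3+2s}}\,dydv\le C_A\tn g^2 .
\end{equation}
Carleman's representation is the change of variables $(v_*,\sigma)\mapsto(w,y)=(v_*,v')$. It reads
\[
\int\mu J_w(g)\,dw=\iint\mathcal K(v,y)|g(y)-g(v)|^2dydv,\qquad
\mathcal K=\frac4{|z|}\int_{y+z^\perp}\frac{B\,\mu(w)}{|v-w|}\,dw ,
\]
where $z=y-v$ and $\sin(\theta/2)=|z|/|v-w|$.

On $\cG_A$ we have $2|y\cdot z|=\big||y|^2-|v|^2+|z|^2\big|\le2A|z|$. So the point $y_0$ of the plane $y+z^\perp$ nearest to the origin satisfies $|y_0|\le A$. In this plane, take a unit disc centred at distance $R$ from $y_0$, on the side opposite to $y$. If $R=R(A)$ is large, then on this disc $|v-w|\ge|y|+R/2\ge\jp v$, $\theta\le\theta_0$ and $\mu(w)\ge c_A$. There $B/|v-w|\gtrsim|v-w|^{\kappa+1}|z|^{-2-2s}$. Hence $\mathcal K\ge c_A\jp v^{\kappa+1}|z|^{-3-2s}$, which proves \eqref{good}.

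The set $\cG_A$ contains all pairs with $|v|,|y|\le A/2$. So $\tn g$ controls the $H^s$ norm on each ball. It also controls $\|g\|_{\kappa/2}$ with $\kappa>0$, and compactness follows from Rellich's theorem.

Now fix $v_*=w$, and put $\cG=\cG_{13}$ and $r=\jp w\theta|u|$. Define
\[
\Omega(v,r)=\mathbf 1_{r>1}|g(v)|^2+\jp v\int_{(v,y)\in\cG,\ |y-v|\le4r}\frac{|g(y)-g(v)|^2}{|y-v|^3}\,dy ,
\]
which is non-decreasing in $r$. We claim that
\begin{equation}\label{chain}
|g'-g|^2\lesssim\Omega(v,r)+\Omega(v',r).
\end{equation}
This is clear if $r>1$. If $r\le1$, then $|v'-v|\le r/2$, and conservation of energy gives $\big||v'|^2-|v|^2\big|=\big||w|^2-|w-z|^2\big|\le2r$. The set
\[
E=\{y:\ 2r\le|y-v|\le3r,\ |v\cdot(y-v)|\le r\}
\]
has measure $\gtrsim r^3/\jp v$. Each $y\in E$ is at distance between $r$ and $4r$ from both $v$ and $v'$. It also satisfies $\big||y|^2-|v|^2\big|\le11r$ and $\big||y|^2-|v'|^2\big|\le13r$. So $(v,y)$ and $(v',y)$ belong to $\cG$. Since $\jp{v'}\approx\jp v$, we obtain \eqref{chain} by averaging over $y\in E$ the inequality
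\[
|g'-g|^2\le2|g(y)-g(v)|^2+2|g(y)-g(v')|^2 .
\]

By \eqref{chain}, \eqref{change} and the first bound in \eqref{ang},
\begin{align*}
J_w(g)&\lesssim\int|u|^\gamma\int\Omega\big(v,2\jp w\theta|u|\big)\,d\nu\,dv\\
&\lesssim\jp w^{2s}\int|u|^\kappa\Big(|g(v)|^2+\jp v\int_{(v,y)\in\cG}\frac{|g(y)-g(v)|^2}{|y-v|^{3+2s}}\,dy\Big)dv .
\end{align*}
It remains to use $|u|^\kappa\lesssim\jp v^\kappa\jp w^\kappa$ and \eqref{good}.
\end{proof}

\begin{prop}\label{tri}
For $m\in\cS$, $f\in L^2$ and $g\in V$,
\[
\|\Gamma_m(f,g)\|_*\le C_m\|f\|\,\tn g ,
\]
where $C_m$ is a Schwartz seminorm of $m$.
\end{prop}

\begin{proof}
It suffices to bound \eqref{weak} by $C_m\|f\|\,\tn g\,\tn h$ for $g,h\in\cS$. Let $\rho=\jp v^{-p}$ with $p=\kappa+|\gamma|+6$, and normalize $m$ so that its derivatives of order at most two are bounded by $\rho$. The identity
\[
m'_*h'-m_*h=m_*(h'-h)+(m'_*-m_*)(h'-h)+(m'_*-m_*)h
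\]
splits \eqref{weak} into $T_1+T_2+T_3$. By the two lemmas,
\[
|T_1|=\Big|\int f(w)m(w)I_w(g,h)\,dw\Big|\lesssim\|f\|\,\tn g\,\tn h .
\]

Next, $|m'_*-m_*|\lesssim\min(1,|z|)(\rho_*+\rho'_*)$, so
\[
|T_2|^2\lesssim\iiint B\min(1,|z|)^2(\rho_*+\rho'_*)|f_*g|^2\ \iiint B(\rho_*+\rho'_*)|h'-h|^2 .
\]
Since $|u|\le\sqrt2\,|v-v'_*|$, we have $|u|^\kappa(\rho_*+\rho'_*)\lesssim\jp v^\kappa$. By \eqref{ang}, the first factor is $\lesssim\|f\|^2\|g\|^2_{\kappa/2}$. By the pre-post symmetry and Lemma \ref{compare}, the second equals $2\int\rho(w)J_w(h)\,dw\lesssim\tn h^2$.

For $T_3$, use Taylor's formula and \eqref{geom} when $\theta|u|\le1$, and the trivial bound otherwise. This gives
\[
|u|^\gamma\big|[m'_*-m_*]\big|\lesssim e\,[\rho_*+\rho'_*],\qquad e=|u|^\gamma\min(1,\theta^2|u|\jp u).
\]
Considering $|u|\le1$ and $|u|\ge1$ separately, and recalling that $\gamma>-2$, we get
\[
e\lesssim(1+|u|^{-1})\jp u^\gamma\min(1,\theta\jp u)^2
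\lesssim(1+|u|^{-1})\jp{v_*}^{|\gamma|+2}\jp v^\gamma\min(1,\theta\jp v)^2 .
\]
By Jensen's inequality and \eqref{change}, and since $|u|^{-1}$ is locally square integrable,
\[
\big\|e\,[\rho_*+\rho'_*]\big\|_{L^2(dv_*)}\lesssim\|e\rho_*\|_{L^2(dv_*)}\lesssim\jp v^\gamma\min(1,\theta\jp v)^2 .
\]
The $\nu$-integral of the right side is $\lesssim\jp v^\kappa$. Hence $|T_3|\lesssim\|f\|\,\|g\|_{\kappa/2}\|h\|_{\kappa/2}$.
\end{proof}

In particular $\cL:V\to V^*$ is bounded. Let $\pP$ be the orthogonal projection of $L^2$ onto $\cN=\operatorname{span}\{M,v_1M,v_2M,v_3M,|v|^2M\}$. It extends to $\cS'$. Take $h=\phi M\in\cN$ in \eqref{weak}. Then $M'_*h'-M_*h=MM_*(\phi'-\phi)$ and $\phi'+\phi'_*=\phi+\phi_*$, so exchanging the particles gives
\begin{equation}\label{cons}
\pP\big(\Gamma(f,g)+\Gamma(g,f)\big)=0 .
\end{equation}

\begin{prop}\label{coer}
The operator $\cL$ is symmetric and vanishes on $\cN$, and
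\[
(\cL g,g)\gtrsim\tn{g-\pP g}^2\qquad(g\in V).
\]
\end{prop}

\begin{proof}
By density we may work in $\cS$. Put $\delta g=M'_*g'+M'g'_*-M_*g-Mg_*$. The two symmetries of the measure give
\[
(\cL g,h)=\frac14\iiint B\,\delta g\,\overline{\delta h},\qquad
-2(\Gamma(M,g),g)=\iiint B|M'_*g'-M_*g|^2=:\mathcal E(g).
\]
The first formula proves the first two assertions.

Write $M'_*(g'-g)=(M'_*g'-M_*g)-(M'_*-M_*)g$. By the pre-post symmetry and \eqref{smooth},
\begin{equation}\label{c1}
\int\mu J_w(g)\,dw\le2\mathcal E(g)+2\int|g(v)|^2J_v(M)\,dv\lesssim\mathcal E(g)+\|g\|^2_{\kappa/2}.
\end{equation}
To control the last term, let $A\ge2$ and integrate
\[
|M'_*g'-M_*g|^2\ge\tfrac12\mu_*|g|^2-\mu'_*|g'|^2
\]
over the set $\{|v_*|\le1,\ |z|\ge A\}$. We have $\int_{|z|\ge A}B\,d\sigma\lesssim A^{-2s}|u|^\kappa$, and by \eqref{kernel} the reverse inequality holds when $|u|\ge2\pi A/\theta_0$. In the negative term, make the pre-post exchange. Its domain then lies in $\{|v_*|\ge A-1,\ |z|\ge A\}$. So, with constants independent of $A$,
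\[
A^{2s}\mathcal E(g)\ge c\int_{|v|\ge CA}\jp v^\kappa|g|^2dv-Ce^{-A}\|g\|^2_{\kappa/2}.
\]
Fixing $A$ large and using \eqref{c1}, we obtain $\tn g^2\lesssim\mathcal E(g)+\|g\|^2$. Since $|(\Gamma(g,M),g)|\lesssim\|g\|\,\tn g$ by Proposition \ref{tri}, it follows that
\begin{equation}\label{garding}
\tn g^2\lesssim(\cL g,g)+\|g\|^2 .
\end{equation}

It remains to prove $\|g\|^2\lesssim(\cL g,g)$ for $g\perp\cN$. Otherwise there are $g_n\perp\cN$ with $\|g_n\|=1$ and $(\cL g_n,g_n)\to0$. By \eqref{garding} and Lemma \ref{compare}, a subsequence converges in $L^2$ and almost everywhere to some $g\perp\cN$ with $\|g\|=1$. By Fatou's lemma, $\phi=g/M$ satisfies $\phi'+\phi'_*=\phi+\phi_*$ almost everywhere for $\theta\le\theta_0$. Thus $\phi+\phi_*$ is locally constant on almost every collision sphere, and so the identity holds for all angles. The measurable solutions of this identity are the linear combinations of $1$, $v_j$ and $|v|^2$, see \cite[Section 3.1]{CIP}. Hence $g\in\cN$, a contradiction.
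\end{proof}

\section{Existence for the linear equation}

For $\alpha=(\alpha',\alpha'')\in\NN^3\times\NN^3$, put $Z^\alpha=(iv)^{\alpha'}\p_v^{\alpha''}$. We write $\beta<\alpha$ if $\beta\le\alpha$ componentwise and $\beta\ne\alpha$. Let $Y$ be one of the operators $iv_j$, $\p_{v_j}$. Let $T_\epsilon=e^{\epsilon Y}$ be the corresponding modulation or translation. Below, $\pm$ means $-$ for $iv_j$ and $+$ for $\p_{v_j}$.

\begin{lemm}\label{leib}
The group $T_\epsilon$ is strongly continuous on $V$, and hence locally bounded on $V^*$. For $m\in\cS$ and $f,g\in L^2$,
\begin{equation}\label{cov}
T_\epsilon\Gamma_m(f,g)=\Gamma_{T_{\pm\epsilon}m}(T_\epsilon f,T_\epsilon g).
\end{equation}
If also $Yf,Yg\in L^2$, then
\begin{equation}\label{Y}
Y\Gamma_m(f,g)=\Gamma_m(Yf,g)+\Gamma_m(f,Yg)\pm\Gamma_{Ym}(f,g).
\end{equation}
\end{lemm}

\begin{proof}
Translations are locally bounded on $V$ by Lemma \ref{compare}, since $J_w(g(\cdot+a))=J_{w+a}(g)$. For modulations, use \eqref{ang} and
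\[
|(T_\epsilon g)'-T_\epsilon g|\le|g'-g|+\min(2,|\epsilon||z|)\,|g| .
\]
Strong continuity follows from the density of $\cS$. Identity \eqref{cov} is read off from \eqref{weak}, using translation invariance in one case and $v'=v+v_*-v'_*$ in the other. Its derivative at $\epsilon=0$, taken in $\cS'$, is \eqref{Y}.
\end{proof}

Iterating \eqref{Y}, we obtain
\begin{equation}\label{Z}
Z^\alpha\Gamma(f,g)=\sum_{\alpha_1+\alpha_2+\alpha_3=\alpha}\frac{(-1)^{|\alpha_3'|}\,\alpha!}{\alpha_1!\,\alpha_2!\,\alpha_3!}\,
\Gamma_{Z^{\alpha_3}M}(Z^{\alpha_1}f,Z^{\alpha_2}g),
\end{equation}
provided $Z^\beta f,Z^\beta g\in L^2$ for all $\beta\le\alpha$.

Fix $\xi\in\RR^3$ and put $\cL_\xi=iv\cdot\xi+\cL$. By \eqref{Z},
\[
Z^\alpha\cL_\xi g=\cL_\xi Z^\alpha g+R_\alpha g .
\]
Here $R_\alpha g$ is a linear combination of two kinds of terms. The first are $\Gamma_m(m_1,Z^\beta g)$ and $\Gamma_m(Z^\beta g,m_1)$, with $m,m_1\in\cS$ and $\beta<\alpha$. The second are $\xi_jZ^\beta g$, with $\beta<\alpha$ and $|\beta''|=|\alpha''|-1$. So Proposition \ref{tri} gives, uniformly in $\xi$,
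\begin{equation}\label{R}
\|R_\alpha g\|_*\lesssim\sum_{\beta<\alpha}\jp\xi^{|\alpha''|-|\beta''|}\tn{Z^\beta g}.
\end{equation}

We now solve
\begin{equation}\label{mode}
\p_tg+\cL_\xi g=F,\qquad g(0)=g_0 ,
\end{equation}
by the following theorem of J.-L.~Lions \cite[Chapter 3]{LM}. Let $V\subset H\subset V^*$ be separable Hilbert spaces, with dense and continuous inclusions. Let $A(t):V\to V^*$ be weakly measurable and uniformly bounded on $[0,T]$, with $\re(A(t)y,y)\ge c\|y\|_V^2-C\|y\|_H^2$. For $y_0\in H$ and $G\in L^2(0,T;V^*)$, the problem $\p_ty+A(t)y=G$, $y(0)=y_0$ has a unique solution in $L^2(0,T;V)$. This solution belongs to $C([0,T];H)$, and $\frac d{dt}\|y\|_H^2=2\re(\p_ty,y)$.

By Lemma \ref{leib} and \eqref{garding}, the theorem applies to $y=e^{itv\cdot\xi}g$, with $A(t)=e^{itv\cdot\xi}\cL e^{-itv\cdot\xi}$. Thus, for $g_0\in L^2$ and $F\in L^2_{\rm loc}([0,\infty);V^*)$, problem \eqref{mode} has a unique solution in $L^2_{\rm loc}([0,\infty);V)$. We call it the \emph{energy solution}. It is continuous in $L^2$, and
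\begin{equation}\label{identity}
\frac d{dt}\|g\|^2+2(\cL g,g)=2\re(F,g).
\end{equation}
By Proposition \ref{coer}, uniformly in $\xi$,
\begin{equation}\label{basic}
\frac d{dt}\|g\|^2+c\tn g^2\le C\big(\|\pP g\|^2+\|F\|_*^2\big).
\end{equation}
If the data are square integrable in $\xi$, the same theorem in $L^2(\{|\xi|\le R\};V)$ shows that $g$ is measurable in $\xi$.

\begin{prop}\label{reg}
Suppose that $Z^\beta g_0\in L^2$ and $Z^\beta F\in L^2_{\rm loc}([0,\infty);V^*)$ for all $\beta\le\alpha$. Then $Z^\alpha g$ is the energy solution with initial value $Z^\alpha g_0$ and source $Z^\alpha F-R_\alpha g$.
\end{prop}

\begin{proof}
We use induction on $|\alpha|$. Write $Z^\alpha=YZ^\beta$, where $Y$ is a multiplication unless $\alpha'=0$. Then $y=Z^\beta g$ is an energy solution with source $G=Z^\beta F-R_\beta g$. By \eqref{Y}, $YR_\beta g$ involves only the functions $Z^{\beta_1}g$ with $\beta_1<\alpha$. So $YG\in L^2_{\rm loc}V^*$.

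The quotient $y_\epsilon=\epsilon^{-1}(T_\epsilon y-y)$ is an energy solution with source
\[
\frac1\epsilon\int_0^\epsilon T_\tau YG\,d\tau-\frac1\epsilon\big(T_\epsilon\cL_\xi-\cL_\xi T_\epsilon\big)y .
\]
Since $T_{\pm\epsilon}M-M=O(\epsilon)$ in $\cS$, identity \eqref{cov} and Proposition \ref{tri} show that $T_\epsilon\cL_\xi-\cL_\xi T_\epsilon=O(\epsilon)$ from $V$ to $V^*$. So the source is bounded in $L^2_{\rm loc}V^*$ as $\epsilon\to0$, and $y_\epsilon(0)$ is bounded in $L^2$. By \eqref{basic} and Gronwall's lemma, $y_\epsilon$ is bounded in $L^2_{\rm loc}V$. Hence $Z^\alpha g=Yy\in L^2_{\rm loc}V$. Applying $Z^\alpha$ to \eqref{mode} now gives the claim.
\end{proof}

\section{Global existence}

Until Section \ref{real}, $k\ge2$ and $\ell\ge0$ are integers. For $E=L^2$, $V$ or $V^*$, set
\[
\|g\|_{E,k,\ell}^2=\sum_{|\alpha'|\le\ell,\ |\alpha''|+|\delta|\le k}\|Z^\alpha\p_x^\delta g\|^2_{L^2(\RR^3_x;E)} .
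\]
For $E=L^2$ this is an equivalent norm on $H^k_\ell(\RR^6)$. Let $\pP_0=\mathbf 1_{|D_x|\le1}\pP$ be the projection onto the macroscopic low frequencies, and put
\[
\cD(g)=\|g-\pP_0g\|^2_{V,k,\ell}+\|\nabla_x\pP_0g\|^2_{L^2(\RR^6)} .
\]
Let $X^{k,\ell}$ be the Banach space of all $g\in C([0,\infty);H^k_\ell)$ such that
\[
\|g\|^2_{X^{k,\ell}}=\sup_{t\ge0}\|g(t)\|^2_{H^k_\ell}+\int_0^\infty\cD(g)\,dt<\infty .
\]
We solve $\p_tg+v\cdot\nabla_xg+\cL g=F$, $g(0)=g_0$ by taking the Fourier transform in $x$ and using the energy solution of \eqref{mode} for each $\xi$. This construction does not depend on $k$ or $\ell$, and real data give real solutions.

\begin{prop}[Energy estimate]\label{energy}
Suppose that $\pP F=0$ and that the right side below is finite. Then $g\in X^{k,\ell}$ and
\[
\|g\|^2_{X^{k,\ell}}\lesssim\|g_0\|^2_{H^k_\ell}+\int_0^\infty\|F\|^2_{V^*,k,\ell}\,dt .
\]
\end{prop}

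The proof occupies the next two subsections. There $\xi$ is fixed, the letters $g$, $g_0$, $F$ denote Fourier transforms in $x$, and all constants are independent of $\xi$. We put
\[
g_1=\pP g,\qquad g_2=g-g_1,\qquad \pP_\xi=\mathbf 1_{|\xi|\le1}\pP,\qquad h=g-\pP_\xi g .
\]

\subsection{Macroscopic energy estimate}\label{macro}

Let $\Pi$ be the orthogonal projection onto the functions $pM$, where $p$ is a polynomial of degree at most three. Put $S=\Pi\,(\xi\cdot\nabla_v)\,\Pi$. This finite rank operator is skew-adjoint, and its norm from $V^*$ to $L^2$ is $O(|\xi|)$. The operator $S(v\cdot\xi)$ has norm $O(|\xi|^2)$ on $L^2$. Both $g_1$ and $(v\cdot\xi)g_1$ lie in the range of $\Pi$, so an integration by parts gives
\[
2\re\big(S(v\cdot\xi)g_1,g_1\big)=2|\xi|^2\|g_1\|^2+\int(v\cdot\xi)\,\xi\cdot\nabla_v|g_1|^2dv=|\xi|^2\|g_1\|^2 .
\]
Therefore, by \eqref{mode} and Young's inequality,
\begin{align*}
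\frac d{dt}(iSg,g)&=2\re\big(S(v\cdot\xi)g,g\big)+2\re\big(iS(F-\cL g_2),g\big)\\
&\ge\tfrac12|\xi|^2\|g_1\|^2-C\jp\xi^2\big(\tn{g_2}^2+\|F\|_*^2\big).
\end{align*}
Since $(F,g)=(F,g_2)$, identity \eqref{identity} and Proposition \ref{coer} give
\[
\frac d{dt}\|g\|^2+c\tn{g_2}^2\le C\|F\|_*^2 .
\]
For a small fixed $\eta>0$, the quantity $\Phi=\|g\|^2-\eta\jp\xi^{-2}(iSg,g)$ is thus comparable to $\|g\|^2$ and satisfies
\[
\frac{d\Phi}{dt}+c\Big(\tn{g_2}^2+\frac{|\xi|^2}{\jp\xi^2}\|g_1\|^2\Big)\le C\|F\|_*^2 .
\]
Integrating in time, we conclude that
\begin{equation}\label{zero}
\sup_t\|g\|^2+\int_0^\infty\big(\tn h^2+|\xi|^2\|\pP_\xi g\|^2\big)dt\lesssim\|g_0\|^2+\int_0^\infty\|F\|_*^2\,dt .
\end{equation}

\subsection{Energy estimate with weight}

Let $\alpha$ range over the indices with $|\alpha'|\le\ell$ and $|\alpha''|\le k$. Set
\begin{align*}
e_\alpha&=\jp\xi^{2(k-|\alpha''|)}\Big(\sup_t\|Z^\alpha h\|^2+\int_0^\infty\tn{Z^\alpha h}^2dt\Big),\\
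N&=\sum_\alpha\jp\xi^{2(k-|\alpha''|)}\Big(\|Z^\alpha g_0\|^2+\int_0^\infty\|Z^\alpha F\|_*^2\,dt\Big).
\end{align*}
We have $N<\infty$ for almost every $\xi$, and $e_0\lesssim N$ by \eqref{zero}.

The function $h$ is the energy solution with source $F+F_1$, where
\[
F_1=i\pP_\xi\big((v\cdot\xi)g\big)-i(v\cdot\xi)\pP_\xi g .
\]
This term takes its values in the range of $\Pi$, and
\[
\|Z^\alpha F_1\|\lesssim\mathbf 1_{|\xi|\le1}|\xi|\,\|g\|\le\|h\|+|\xi|\,\|\pP_\xi g\| .
\]
By Proposition \ref{reg}, we may apply \eqref{basic} to $Z^\alpha h$. Since $\cN\subset\cS$, we have $\|\pP Z^\alpha h\|\lesssim\|h\|$. Using \eqref{R} and \eqref{zero}, we find
\[
e_\alpha\lesssim N+\sum_{\beta<\alpha}e_\beta .
\]
By induction, $e_\alpha\lesssim N$ for all $\alpha$. The remaining part $\pP_\xi g$ is controlled by \eqref{zero}. Integration in $\xi$ and Plancherel's theorem give the inequality of Proposition \ref{energy}. Continuity in time follows by dominated convergence. \qed

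\subsection{The nonlinear term}

\begin{lemm}\label{nonlin}
For $f,g\in H^k_\ell$ with $\cD(g)<\infty$, we have
\[
\|\Gamma(f,g)\|_{V^*,k,\ell}\lesssim\|f\|_{H^k_\ell}\,\cD(g)^{1/2}.
\]
\end{lemm}

\begin{proof}
By \eqref{Z}, the Leibniz rule in $x$ and Proposition \ref{tri}, it suffices to bound the $L^2(\RR^3_x)$ norms of the products
\[
\|Z^{\alpha_1}\p_x^{\delta_1}f\|\ \tn{Z^{\alpha_2}\p_x^{\delta_2}g}.
\]
Here $|\alpha_j'|\le\ell$, and the numbers $n_j=|\alpha_j''|+|\delta_j|$ satisfy $n_1+n_2\le k$.

First replace $g$ by $g-\pP_0g$. The two functions then lie in $H^{k-n_1}(\RR^3_x;L^2)$ and $H^{k-n_2}(\RR^3_x;V)$, and $(k-n_1)+(k-n_2)\ge2$. The bound follows from $H^2\subset L^\infty$ if one of these exponents is zero, and from $H^1\subset L^4$ otherwise.

For $\pP_0g$, use the fact that $|\xi|^{-1}$ is square integrable on the unit ball of $\RR^3$:
\[
\sup_x\tn{Z^{\alpha_2}\p_x^{\delta_2}\pP_0g}\lesssim\int_{|\xi|\le1}\|\pP\hat g(\xi)\|\,d\xi\lesssim\|\nabla_x\pP_0g\|_{L^2(\RR^6)} .\qedhere
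\]
\end{proof}

Let $\cU g_0$ be the solution of the linear problem with initial value $g_0$ and no source. Let $\cB(f,g)$ be the solution with initial value $0$ and source $\frac12(\Gamma(f,g)+\Gamma(g,f))$. By \eqref{cons}, Proposition \ref{energy} and Lemma \ref{nonlin}, the space $X=X^{k,\ell}$ satisfies
\begin{equation}\label{three}
\begin{gathered}
\|\cU g_0\|_X\le C\|g_0\|_{H^k_\ell},\qquad \|\cB(f,g)\|_X\le C\|f\|_X\|g\|_X,\\
X\subset C([0,\infty);H^k_\ell),\qquad \sup_t\|g(t)\|_{H^k_\ell}\le C\|g\|_X .
\end{gathered}
\end{equation}

\subsection{Real exponents and end of the proof}\label{real}

We claim that, for all real $k\ge2$ and $\ell\ge0$, some Banach space $X$ continuously embedded in $X^{2,0}$ satisfies \eqref{three}. We have just proved this for integers.

We use the complex interpolation method. A linear or bilinear map that is bounded at both endpoints is bounded between the intermediate spaces, and $X_0\cap X_1$ is dense in $[X_0,X_1]_\vartheta$; see \cite[Theorems 4.1.2, 4.2.2 and 4.4.1]{BL}. Moreover,
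\[
[H^{k_0}_{\ell_0},H^{k_1}_{\ell_1}]_\vartheta=H^k_\ell,\qquad (k,\ell)=(1-\vartheta)(k_0,\ell_0)+\vartheta(k_1,\ell_1),
\]
in the following two standard cases. If $\ell_0=\ell_1$, multiplication by $W_\ell$ reduces this to the unweighted Sobolev scale. If $k_0=k_1$ is an integer, it follows from the three lines theorem, since $W_{iy}$ acts on $H^k$ with norm $O(\jp y^k)$.

In either case, suppose that $X_0$ and $X_1$ satisfy \eqref{three} at the two endpoints, and \emph{define} $X=[X_0,X_1]_\vartheta$. Interpolating $\cU$, $\cB$ and the evaluation maps $g\mapsto g(t)$ gives the three inequalities in \eqref{three}. Continuity in time follows from the density of $X_0\cap X_1$. There is no need to identify $X$. We interpolate first in $\ell$, with $k$ an integer, and then in $k$. This proves the claim.

\begin{proof}[Proof of Theorem \ref{main}]
Let $X$ and $C$ be as in \eqref{three}, and put $\varepsilon_0=1/(8C^2)$. If $\|g_0\|_{H^k_\ell}\le\varepsilon_0$, the map
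\[
g\longmapsto\cU g_0+\cB(g,g)
\]
sends the closed ball of radius $2C\|g_0\|_{H^k_\ell}$ in $X$ into itself. On this ball its Lipschitz constant is at most $4C^2\varepsilon_0=1/2$. Its fixed point solves \eqref{cauchy} on $[0,\infty)$, and it is real if $g_0$ is real. By \eqref{three}, it is continuous in $H^k_\ell$ and satisfies $\sup_t\|g(t)\|_{H^k_\ell}\le2C^2\|g_0\|_{H^k_\ell}$.
\end{proof}

\end{document}
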